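# SHARP OPTIMALITY OF THE PALEY–WIENER EXPANSION FOR FRACTIONAL BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

The Paley–Wiener expansion of the fractional Brownian motion (fBm) is known to converge uniformly at the best possible rate. We prove that it also has the best possible constant, among all reconstructions from the same number of linear observations. Once its constant terms are collected into one, its uniform error obeys a Gumbel limit law, and no method does asymptotically better even on the scale of the Gumbel fluctuations. We also obtain a three-term asymptotic formula for the approximation numbers of the fBm and of its multiparameter version.

**1. Introduction.** Fix $H\in(0,1)$ and consider a fractional Brownian motion (fBm) $X$ with this Hurst index. Thus $X$ is a centered Gaussian process with continuous paths, $X_0=0$ and

$$\mathbb E(X_t-X_s)^2=|t-s|^{2H}.$$

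Dzhaparidze and van Zanten (2005) proved that on $[0,1]$ it has the Paley–Wiener expansion

$$X_t=\alpha_0\xi_0t+\sum_{k\ge1}\alpha_k\big(\xi_k\sin2\omega_kt+\xi_k'(\cos2\omega_kt-1)\big).\tag{1.1}$$

Here the $\omega_k$ are the positive zeros of the Bessel function $J_{1-H}$, the $\alpha_k$ are explicit constants, and the $\xi_k,\xi_k'$ are independent standard Gaussian variables. The series converges almost surely in the uniform norm $\|\cdot\|$, and its expected error after $n$ terms is $O(n^{-H}\sqrt{\log n})$.

The benchmark for such results is the approximation number

$$l_n=\inf\Big(\mathbb E\Big\|\sum_{k>n}\eta_kf_k\Big\|^2\Big)^{1/2},$$

where the infimum runs over all expansions $X=\sum\eta_kf_k$ with continuous $f_k$ and independent standard Gaussian $\eta_k$. Kühn and Linde (2002) showed that $l_n$ has the order $n^{-H}\sqrt{\log n}$; for the Brownian motion see also Maiorov and Wasilkowski (1996). Other expansions with this rate are due to Ayache and Taqqu (2003), Dzhaparidze and van Zanten (2004), Iglói (2005) and Ndaoud (2023). The multiparameter case was treated by Ayache and Linde (2008) and Malyarenko (2008), and Dzhaparidze (2025) develops Paley–Wiener series for general processes with stationary increments. These results determine the uniform error only up to constant factors.

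Exact constants are available in two neighboring problems. For the $L^2$ norm they follow from the eigenvalue asymptotics of Bronski (2003) and Chigansky and Kleptsyna (2018). For the uniform norm they are known for special kinds of approximation. Ritter (1990) found the minimal error $\sqrt{\log n/(2n)}$ for recovering a Brownian path from $n$ of its values. Seleznjev (1991, 1996) and Hüsler, Piterbarg and Seleznjev (2003) proved Gumbel laws for the errors of particular trigonometric and piecewise linear schemes. As far as we know, the constant in the asymptotics of $l_n$ has not been found before, even for $H=1/2$.

In this paper we find that constant and the next two terms. Put

$$\kappa^2=\frac{\Gamma(2H)\sin\pi H}{\pi^{1+2H}},\qquad\tau_n=\kappa n^{-H},\qquad a_n=\sqrt{2\log n},$$

$$b_n=a_n+\frac1{a_n}\Big(\frac{1-H}{2H}\log\log n+\log\frac{\mathcal P}{\sqrt\pi\,\kappa^{1/H}}\Big),$$

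where $\mathcal P$ is the Pickands constant of index $2H$. Let $\hat X^n$ be any reconstruction of $X$, linear or not, from any $n$ linear observations. We prove that for every real $x$,

$$\limsup_{n\to\infty}\mathbb P\Big(\|X-\hat X^n\|\le\tau_n\Big(b_n+\frac x{a_n}\Big)\Big)\le\exp(-e^{-x}).\tag{1.2}$$

The expansion (1.1) meets this bound to first order, since its error after $n$ terms is almost surely equivalent to $\kappa n^{-H}\sqrt{2\log n}$. If its constant terms are collected into a single one before truncation, then (1.2) holds as a limit, with equality for every $x$. Moreover, with $\gamma$ denoting Euler's constant,

$$l_n=\tau_n\Big(b_n+\frac{\gamma+o(1)}{a_n}\Big),\tag{1.3}$$

and one explicit series attains (1.3) along all its partial sums. For the Brownian motion $\kappa=1/\pi$ and $\mathcal P=1$, so that

$$l_n=\frac1{\pi\sqrt n}\Big(\sqrt{2\log n}+\frac{\log\log n+3\log\pi+2\gamma+o(1)}{2\sqrt{2\log n}}\Big).$$

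Most of the work goes into (1.2). The error of an arbitrary method is not stationary, and its values at distant points may be perfectly correlated, so the classical limit theorems for Gaussian maxima do not apply. We show that $n$ observations can create such effects only on a small set. We also show that making the variance of the error nonconstant brings no advantage.

Section 2 lists the facts that we quote. The lower bound is proved in Sections 3–5, and Section 6 gives a criterion for attaining it. These arguments work for any number of parameters, and Section 7 proves (1.3) in that generality. Section 8 treats the Paley–Wiener expansion.

**2. Notation and Gaussian tools.** Until the end of Section 7 the parameter $t$ is $d$-dimensional, $d\ge1$, and $X$ is defined as above with the Euclidean norm. We write $\|\phi\|_A=\sup_A|\phi|$ and $\|\phi\|=\|\phi\|_{[0,1]^d}$. The Lebesgue measure of $A$ is $|A|$. All Gaussian variables are centered and all fields are continuous. The constants $c>0$ and those implied by $\lesssim$ never depend on $n$ or on the method of approximation.

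We say that a field has spectral density $f$ if its increments have variance $\int|e^{i\lambda\cdot t}-e^{i\lambda\cdot s}|^2f(\lambda)\,d\lambda$. The spectral density of $X$ is $c_H|\lambda|^{-d-2H}$, where

$$c_H=2^{2H-1}\pi^{-1-d/2}\,\Gamma(H+d/2)\Gamma(H+1)\sin\pi H$$

[see Malyarenko (2008), Lemma 1]. Let $R$ be the radius of the ball of volume $(2\pi)^d$, and define

$$\kappa^2=c_H\int_{|\lambda|>R}|\lambda|^{-d-2H}d\lambda,\qquad\mathcal P=\lim_{T\to\infty}T^{-d}\,\mathbb E\exp\max_{t\in[0,T]^d}\big(\sqrt2X_t-|t|^{2H}\big).$$

Put $\tau_n=\kappa n^{-H/d}$, $a_n=\sqrt{2\log n}$ and

$$b_n=a_n+\frac1{a_n}\Big(\frac{d-H}{2H}\log\log n+\log\frac{\mathcal P}{\sqrt\pi\,\kappa^{d/H}}\Big),\qquad u_n(x)=b_n+\frac x{a_n}.$$

For $d=1$ we have $R=\pi$, and these are the constants of the introduction. The function

$$\Psi(u)=\mathcal P\,(2\kappa^2)^{-d/(2H)}(2\pi)^{-1/2}u^{d/H-1}e^{-u^2/2}$$

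satisfies, by direct substitution,

$$2n\Psi(u_n(x))\to e^{-x}\quad\text{locally uniformly in }x.\tag{2.1}$$

We write $L=n^{1/d}$ and $Q=[0,L]^d$, so that $|Q|=n$.

Let $\mathcal A_n$ be the class of random elements of $C([0,1]^d)$ that are Borel functions of $n$ real variables $\eta_1,\dots,\eta_n$ jointly Gaussian with $X$. It contains the $n$th partial sum of every expansion of $X$. We call a sequence $\hat X^n\in\mathcal A_n$ *sharply optimal* if, for all $x\in\mathbb R$ and $p\ge1$,

$$\mathbb P\big(\|X-\hat X^n\|\le\tau_nu_n(x)\big)\to\exp(-e^{-x}),\qquad\big(\mathbb E\|X-\hat X^n\|^p\big)^{1/p}=\tau_nu_n(\gamma+o(1)).$$

Theorem 5.3 will justify the name.

We use the following known results. In (a)–(d), $Z$ is a Gaussian field and $A,B$ are compact sets.

(a) *Anderson's inequality* [Anderson (1955)]. If the field $V$ is independent of $Z$, then $\|Z+V\|_A$ is stochastically at least as large as $\|Z\|_A$.

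(b) *Ehrhard's inequality* [Ehrhard (1983)]. With $\Phi$ the standard normal distribution function, $u\mapsto\Phi^{-1}(\mathbb P(\|Z\|_A\le u))$ is concave. Hence $\|Z\|_A$ is distributed as a convex nondecreasing function of a standard Gaussian variable.

(c) *The correlation inequality* [Royen (2014)]. We have $\mathbb P(\|Z\|_{A\cup B}\le u)\ge\mathbb P(\|Z\|_A\le u)\,\mathbb P(\|Z\|_B\le u)$.

(d) *Concentration* [see Lifshits (1995)]. If $\mathbb EZ_t^2\le\sigma^2$ on $A$, then $\|Z\|_A$ deviates from its mean by more than $y$ with probability at most $2e^{-y^2/(2\sigma^2)}$. Together with Dudley's entropy bound, this shows that if $\mathbb E(Z_t-Z_s)^2\lesssim|t-s|^{2H}$ on a cube $I$ of side $h$, then

$$\mathbb P\Big(\sup_{s,t\in I}|Z_t-Z_s|>y\Big)\lesssim\exp(-cy^2h^{-2H}).\tag{2.2}$$

(e) *Normal comparison* [Leadbetter, Lindgren and Rootzén (1983), Theorem 4.2.1]. Let $U,U'$ be Gaussian vectors with unit variances and correlations $r_{ij},r'_{ij}$. Put $\rho_{ij}=|r_{ij}|\vee|r'_{ij}|$ and let $w_i\ge w>0$. Then

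$$\mathbb P(U_i\le w_i\ \forall i)-\mathbb P(U_i'\le w_i\ \forall i)\le\frac1{2\pi}\sum_{i<j,\ r_{ij}>r'_{ij}}\frac{r_{ij}-r'_{ij}}{\sqrt{1-\rho_{ij}^2}}\exp\Big(-\frac{w^2}{1+\rho_{ij}}\Big).$$

The case of an empty sum is Slepian's inequality, which extends to continuous fields and continuous levels.

(f) *Pickands' theorem* [Pickands (1969); Piterbarg (1996), Theorem 7.1]. We have $0<\mathcal P<\infty$. Let $W^\theta$ be the stationary Gaussian field with covariance $\exp(-\theta|t-s|^{2H}/(2\kappa^2))$. For fixed $\theta,h>0$,

$$\mathbb P\Big(\max_{[0,h]^d}W^\theta>u\Big)\sim\theta^{d/(2H)}h^d\,\Psi(u),\qquad u\to\infty.$$

**3. Reduction to a stationary problem.** We first cut off the top of the spectral density, as in the water-filling construction of rate distortion theory. Put

$$f(\lambda)=\kappa^{-2}c_H(|\lambda|\vee R)^{-d-2H},\qquad\beta=(2\pi)^df(0).$$

Let $Y$ be the stationary Gaussian field on $\mathbb R^d$ with covariance $\int e^{i\lambda\cdot(t-s)}f(\lambda)\,d\lambda$. The choice of $R$ and $\kappa$ gives $\mathbb EY_t^2=1+\beta$. Since $f$ differs from $\kappa^{-2}c_H|\lambda|^{-d-2H}$ only on a ball,

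$$0\le\kappa^{-2}|t-s|^{2H}-\mathbb E(Y_t-Y_s)^2\lesssim|t-s|^2.\tag{3.1}$$

By a *residual field* we mean $Z=Y-\mathbb E(Y\mid\mathcal G)$, where $\mathcal G$ is a linear space, of dimension at most $n+1$, of variables jointly Gaussian with $Y$.

LEMMA 3.1. *For every $\hat X\in\mathcal A_n$ there is a residual field $Z$ such that $\|X-\hat X\|/\tau_n$ is stochastically at least as large as $\|Z\|_Q$.*

PROOF. The field $X_{t/L}/\tau_n$ has spectral density $\kappa^{-2}c_H|\lambda|^{-d-2H}\ge f$. It is therefore distributed as $Y-Y_0+X'$, with $X'$ a Gaussian field independent of $Y$. The vector $\eta$ of observations is the sum of its projection on the closed linear span of $X$ and an independent Gaussian vector. So, without changing the law of $(X,\eta)$, we may assume that $X_{t/L}/\tau_n=Y_t-Y_0+X_t'$ on $Q$ and that $(Y,X',\eta)$ is Gaussian.

Let $\mathcal G$ be spanned by $Y_0$ and the variables $\eta_i-\mathbb E(\eta_i\mid X')$. Then $(Y,\mathcal G)$ is independent of $X'$, so $Z$ is independent of $(\mathcal G,X')$. The rescaled error is $Z$ plus a function of $(\mathcal G,X')$, and (a) applies. $\square$

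Given a residual field, choose an orthonormal basis $(\zeta_i)$ of $\mathcal G$ and let $g(t)$ be the vector with coordinates $\mathbb E\zeta_iY_t$. Write $K(s,t)=\mathbb EZ_sZ_t$ and $v(t)=K(t,t)$. Then

$$v(t)=1+\beta-|g(t)|^2,\qquad\mathbb E(Z_t-Z_s)^2=\mathbb E(Y_t-Y_s)^2-|g(t)-g(s)|^2.\tag{3.2}$$

In particular, $v$ and $|g|^2$ are at most $1+\beta$, and $Z$ satisfies (2.2).

LEMMA 3.2. *For every residual field and all $t,y\in\mathbb R^d$,*

$$\int_Q(v(s)-1)\,ds\ge-\beta,\tag{3.3}$$

$$\int_{\mathbb R^d}K(s,t)^2\,ds\le\beta(1+\beta),\tag{3.4}$$

$$\int_{\mathbb R^d}|g(s+y)-g(s)|^2\,ds\lesssim n|y|^{1+H}.\tag{3.5}$$

PROOF. Let $\zeta$ be square integrable. By the spectral isometry, $\mathbb E\zeta Y_s=\int e^{i\lambda\cdot s}\phi f\,d\lambda$ for some $\phi$ with $\int|\phi|^2f\le\mathbb E\zeta^2$. Plancherel's theorem gives

$$\int(\mathbb E\zeta Y_s)^2\,ds=(2\pi)^d\int|\phi|^2f^2\le\beta\,\mathbb E\zeta^2.$$

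Taking $\zeta=\zeta_i$ and summing, we get $\int|g|^2\le\beta(n+1)$, which implies (3.3). Taking $\zeta=Z_t$ gives (3.4), because $K(s,t)=\mathbb EY_sZ_t$.

For (3.5), repeat the computation with $Y_{s+y}-Y_s$ in place of $Y_s$. This inserts the factor $|e^{i\lambda\cdot y}-1|^2$, and

$$f(\lambda)|e^{i\lambda\cdot y}-1|^2\le4f(\lambda)(|\lambda||y|)^{1+H}\lesssim|y|^{1+H}.\qquad\square$$

**4. Correlations of the residual field.** The two lemmas of this section hold for every residual field and every $h\in(0,1)$, with constants independent of $h$. The first says that, off a small set, the observations hardly affect short increments. Its proof uses a pointwise inequality of the type studied by Hajłasz (1996).

LEMMA 4.1. *There is a set $E$ with $|E|\lesssim nh^{(1-H)/2}$ such that*

$$|g(t)-g(s)|^2\lesssim h^{(1-H)/2}|t-s|^{2H}$$

*whenever $s,t\notin E$ and $|t-s|\le\sqrt d\,h$.*

PROOF. Put

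$$M(t)=\int_{|y|\le\sqrt dh}|g(t+y)-g(t)|^2|y|^{-d-2H}\,dy.$$

By (3.5), $\int M\lesssim nh^{1-H}$. Hence $E=\{M>h^{(1-H)/2}\}$ has the required measure. Now average the inequality

$$|g(t)-g(s)|^2\le2|g(y)-g(s)|^2+2|g(y)-g(t)|^2$$

over $y$ in the ball with diameter $[s,t]$. All such $y$ are within $|t-s|$ of both $s$ and $t$, so the average is $\lesssim|t-s|^{2H}(M(s)+M(t))$. $\square$

If $Y_t-Y_s$ is observed, then $Z_t=Z_s$, however far apart $s$ and $t$ are. The second lemma removes all such pairs. Its first step is the usual Fourier argument for local nondeterminism [cf. Pitt (1978)].

LEMMA 4.2. *There are a constant $c_0>0$, depending only on $d$ and $H$, and a set $F$ with $|F|\lesssim nh^d$ such that*

$$\mathbb E(zZ_s+z'Z_t)^2\ge c_0h^{2H}(z^2+z'^2)\tag{4.1}$$

*whenever $s,t\notin F$, $|t-s|\ge h$ and $z,z'\in\mathbb R$.*

PROOF. Let $\chi(t)=\int e^{i\lambda\cdot t}\phi(\lambda)\,d\lambda$ be real, even, smooth and supported in the open unit ball, with $\chi(0)=1$. As $\phi$ decreases rapidly, there is a $c_0>0$ such that $f(\lambda)\ge2c_0h^{d+2H}\phi(h\lambda)$ for all $\lambda$ and all $h\in(0,1)$. For points $t_j$ at mutual distances at least $h$, it follows that

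$$\mathbb E\Big(\sum_jz_jY_{t_j}\Big)^2\ge2c_0h^{2H}\sum_{j,k}z_jz_k\,\chi\Big(\frac{t_j-t_k}h\Big)=2c_0h^{2H}\sum_jz_j^2.\tag{4.2}$$

Call a pair $(s,t)$ bad if $|t-s|\ge h$ and (4.1) fails for some unit vector $(z,z')$. Consider $m$ bad pairs $(s_j,t_j)$ whose $2m$ points are at mutual distances at least $h$, with corresponding unit vectors $(z_j,z_j')$. By (4.2), all eigenvalues of the covariance matrix of the variables $z_jY_{s_j}+z_j'Y_{t_j}$ are at least $2c_0h^{2H}$.

Replacing $Y$ by $Z$ subtracts a matrix of rank at most $n+1$. The new covariance matrix thus has at least $m-n-1$ eigenvalues that are at least $2c_0h^{2H}$. Its trace is less than $mc_0h^{2H}$, because the pairs are bad. Therefore $m<2(n+1)$.

Take such a family with $m$ maximal, and let $F$ be the union of the open balls of radius $h$ around its $2m$ points. A bad pair outside $F$ would enlarge the family. $\square$

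**5. The lower bound.** We need two more lemmas. The first is a rough estimate for the maximum.

LEMMA 5.1. *For each $n$ let $Z$ be a Gaussian field on $Q$ whose covariance satisfies $\sup_{t\in Q}\int_QK(s,t)^2ds\lesssim1$. Suppose that $\mathbb EZ_t^2\ge\sigma^2$ on a set $A\subset Q$ with $|A|\ge n/\log^2n$, where $\sigma\ge1/2$ may depend on $n$. Then, with probability tending to one,*

$$\sup_AZ\ge\sigma\Big(a_n-\frac{5\log\log n}{a_n}\Big).$$

PROOF. Put $\rho=1/\log n$. For $t\in A$, the points $s\in A$ for which the correlation of $Z_s$ and $Z_t$ exceeds $\rho$ form a set of measure $\lesssim\log^2n$. So we can successively choose $m=\lceil cn/\log^4n\rceil$ points of $A$ with pairwise correlations at most $\rho$.

By Slepian's inequality, the maximum of the standardized values at these points stochastically dominates $\sqrt\rho\,U_0+\sqrt{1-\rho}\max_{1\le i\le m}U_i$, with independent standard Gaussian $U_i$. By the classical asymptotics of normal maxima, this variable equals $a_n-(\tfrac92\log\log n+O_{\mathbb P}(1))/a_n$. $\square$

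The second lemma deals with a varying level without any control of its oscillation. It conditions on the location of the maximum; a related device appears in Dieker and Yakir (2014).

LEMMA 5.2. *Let $W$ be a stationary field, $D$ a compact subset of a cube of side $h$, and $w$ a continuous function on $D$. Then*

$$\mathbb P\big(W_t>w(t)\text{ for some }t\in D\big)\ge(1+h)^{-d}\int_D\mathbb P\Big(\max_{[0,1]^d}W>w(t)\Big)dt.$$

PROOF. We may assume that $D\subset[0,h]^d$. Let $t^*$ be the lexicographically first maximizer of $W$ on $[0,1]^d$. By stationarity, for every $y$ the left-hand side equals

$$\mathbb P\big(W_{t-y}>w(t)\text{ for some }t\in D\big)\ge\mathbb P\big(t^*+y\in D,\ W_{t^*}>w(t^*+y)\big).$$

Integrate over $y\in[-1,h]^d$, a cube that always contains $D-t^*$, and use Fubini's theorem. $\square$

THEOREM 5.3. *For every sequence $\hat X^n\in\mathcal A_n$ and every $x\in\mathbb R$,*

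$$\limsup_{n\to\infty}\mathbb P\big(\|X-\hat X^n\|\le\tau_nu_n(x)\big)\le\exp(-e^{-x}).$$

*Moreover, $\mathbb E\|X-\hat X^n\|\ge\tau_nu_n(\gamma-o(1))$.*

Since the sequence is arbitrary, both bounds are uniform over $\mathcal A_n$.

PROOF. By Lemma 3.1, we may replace $\|X-\hat X^n\|/\tau_n$ by $\|Z\|_Q$, where $Z$ is a residual field depending on $n$. Fix $x$ and put

$$u=u_n(x),\quad u'=u+u^{-2},\quad h=(\log n)^{-1/10},\quad\delta=\frac{1-H}{40},\quad\varepsilon=(\log n)^{\delta-1}.$$

*Step 1: the variance.* Let $A=\{t\in Q:v(t)>1+\varepsilon\}$. Since $\varepsilon a_n^2=2\log^\delta n$ grows faster than $\log\log n$, we have $\sqrt{1+\varepsilon}\,(a_n-5\log\log n/a_n)>u$ for large $n$. By (3.4) and Lemma 5.1, $\mathbb P(\|Z\|_Q\le u)\to0$ along those $n$ for which $|A|\ge n/\log^2n$. So we may assume that $|A|<n/\log^2n$.

Then $\int_Q(v-1)^+\le\varepsilon n+\beta|A|$, and (3.3) yields

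$$\int_Q|v-1|\lesssim\varepsilon n.\tag{5.1}$$

Hence $A'=\{t\in Q:v(t)<1-\sqrt\varepsilon\}$ has measure $\lesssim\sqrt\varepsilon\,n$.

Let the blocks $I_j$ be the cubes $y+[0,h]^d$, $y\in(h+h^2)\mathbb Z^d$, that lie in $Q$. Distinct blocks are at least $h^2$ apart, and they cover $Q$ up to measure $\lesssim nh$. Take $E$ from Lemma 4.1, and take $F$ from Lemma 4.2 with $h^2$ in place of $h$. The uncovered part of $Q$ and the sets $A,A',E,F$ all have measure $\lesssim n(\log n)^{-2\delta}$. So there is a compact set $D\subset\bigcup I_j$, disjoint from $A\cup A'\cup E\cup F$, with

$$|Q\setminus D|\lesssim n(\log n)^{-2\delta}.$$

By (3.3),

$$\int_D(v-1)\ge-\beta-\beta|A|-\varepsilon|Q\setminus D|=-o(n/\log n).$$

On $D$ we have $|v-1|\le\sqrt\varepsilon$, so (5.1) gives $\int_D(v-1)^2/v\lesssim\varepsilon^{3/2}n=o(n/\log n)$. Since $1-1/v=(v-1)-(v-1)^2/v$, we obtain $\int_D(1-1/v)\ge-o(n/\log n)$.

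Put $w(t)=u'/\sqrt{v(t)}$. Uniformly on $D$,

$$\Psi(w(t))=(1+o(1))\,\Psi(u)\exp\big(\tfrac12u'^2(1-1/v(t))\big).$$

Using $e^y\ge1+y$ and (2.1), we conclude that

$$\liminf_{n\to\infty}\,2\int_D\Psi(w(t))\,dt\ge e^{-x}.\tag{5.2}$$

*Step 2: single blocks.* Let $D_j=D\cap I_j$. On $D$ put $\bar Z=Z/\sqrt v$, and let $r$ be the covariance of $\bar Z$. Then

$$2\sqrt{v(s)v(t)}\,(1-r(s,t))=\mathbb E(Z_t-Z_s)^2-\big(\sqrt{v(t)}-\sqrt{v(s)}\big)^2.$$

By (3.2), the last square is $\lesssim|g(t)-g(s)|^2$. So (3.1), (3.2) and Lemma 4.1 show that, uniformly in $j$ and $s,t\in D_j$,

$$1-r(s,t)=(1+o(1))\frac{|t-s|^{2H}}{2\kappa^2}.$$

For fixed $\theta<1$ and large $n$, the covariance of $\bar Z$ on $D_j$ is therefore at most that of $W^\theta$. Slepian's inequality, Lemma 5.2 and (f) give, uniformly in $j$,

$$\mathbb P\Big(\max_{D_j}Z>u'\Big)\ge\big(\theta^{d/(2H)}-o(1)\big)\int_{D_j}\Psi(w(t))\,dt.\tag{5.3}$$

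Let $q=(\log n)^{-2/H}$, let $\mathcal N$ be a maximal $q$-separated subset of $D$, and put $\mathcal N_j=\mathcal N\cap I_j$. Then $\#\mathcal N\lesssim nq^{-d}$. As $q<h^2$, each point of $D_j$ is within $q$ of $\mathcal N_j$.

By (2.2), the probability that $Z$ oscillates by more than $u^{-2}$ on a given ball of radius $q$ is $\lesssim\exp(-c\log^2n)$. Likewise, the probability that $Z$ takes values both above $u'$ and below $-u'$ on a given block is $\lesssim\exp(-cu^2h^{-2H})$. Both bounds are $O(n^{-2})$, so their sums over all points of $\mathcal N$ and over all blocks tend to zero. By the symmetry of $Z$,

$$\sum_j\mathbb P(\|Z\|_{\mathcal N_j}>u)\ge2\sum_j\mathbb P\Big(\max_{D_j}Z>u'\Big)-o(1).$$

Combine this with (5.2) and (5.3), use $1-y\le e^{-y}$, and let $\theta\uparrow1$. The result is

$$\limsup_{n\to\infty}\prod_j\mathbb P(\|Z\|_{\mathcal N_j}\le u)\le\exp(-e^{-x}).\tag{5.4}$$

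*Step 3: decoupling the blocks.* Apply (e) to the vector $(\pm\bar Z_t)_{t\in\mathcal N}$ and to the vector that has the same law on each block but independent blocks. Use the levels $u/\sqrt{v(t)}$, which are at least $w_0=u/\sqrt{1+\varepsilon}$. It follows that $\mathbb P(\|Z\|_Q\le u)$ exceeds the product in (5.4) by at most

$$\Delta=\sum\frac{|r(s,t)|}{\sqrt{1-r(s,t)^2}}\exp\Big(-\frac{w_0^2}{1+|r(s,t)|}\Big),$$

where the sum is over $s,t\in\mathcal N$ in different blocks. We have $w_0^2=2\log n+O(\log^\delta n)$. By Lemma 4.2, every pair in the sum satisfies

$$1-|r(s,t)|\ge ch^{4H}\ge c(\log n)^{-2/5}.\tag{5.5}$$

Put $\rho=\exp(-\sqrt{\log n})$. The pairs with $|r|\le\rho$ contribute at most

$$(\#\mathcal N)^2\rho\,n^{-2}\exp(O(\log^\delta n))\le\exp\big(-\sqrt{\log n}+O(\log^\delta n)\big)\to0.$$

To count the other pairs, fix $t$ and note that $|K(y,t)-K(s,t)|\lesssim|y-s|^H$. If $|r(s,t)|>\rho$, then $|K(\cdot,t)|\ge\rho/4$ on a ball of radius $c\rho^{1/H}$ around $s$. For large $n$ these balls are disjoint, since $\rho^{1/H}=o(q)$. By (3.4) there are $\lesssim\rho^{-2-d/H}$ of them. So at most $n\exp(O(\sqrt{\log n}))$ pairs have $|r|>\rho$.

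By (5.5) and the inequality $1/(1+|r|)\ge\frac12+\frac14(1-|r|)$, each of these pairs contributes at most

$$n^{-1}\exp\big(O(\log^\delta n)-c(\log n)^{3/5}\big).$$

Thus $\Delta\to0$, and the first assertion follows from (5.4).

*Step 4: the mean.* Let $U$ be standard Gaussian. By (b), $a_n(\|Z\|_Q-b_n)$ has the law of $G_n(U)$ for a convex nondecreasing function $G_n$. Put $G(z)=-\log(-\log\Phi(z))$, so that $G(U)$ has the Gumbel law and mean $\gamma$.

If $G_n(z)\le x$ for infinitely many $n$, then Steps 1–3 give $\Phi(z)\le\exp(-e^{-x})$. Hence $\liminf G_n(z)\ge G(z)$ for every $z$. By convexity, $G_n(z)+G_n(-z)\ge2G_n(0)$, and the right-hand side is bounded below in $n$. Fatou's lemma therefore gives

$$\liminf\mathbb EG_n(U)=\liminf\tfrac12\mathbb E\big(G_n(U)+G_n(-U)\big)\ge\gamma.\qquad\square$$

**6. Errors with constant variance.** To attain the lower bound it is enough to have the right variance. The correlation inequality makes a mixing condition unnecessary.

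THEOREM 6.1. *Let $\hat X^n\in\mathcal A_n$ and suppose that $X-\hat X^n=S+V$, where the fields $S$ and $V$ depend on $n$ and satisfy:*

(i) *$S$ is Gaussian with constant variance $\sigma^2=\tau_n^2(1+o(1/\log n))$, and $\mathbb E(S_t-S_s)^2\le|t-s|^{2H}$;*

(ii) *$(\mathbb E\|V\|^p)^{1/p}=o(\tau_n/a_n)$ for every $p\ge1$.*

*Then $\hat X^n$ is sharply optimal. So is the conditional expectation of $X$ given the $n$ observations on which $\hat X^n$ is based.*

PROOF. By Theorem 5.3 only upper bounds for the error are needed, and by (ii) it suffices to prove them for $\|S\|$. Put $T_n=a_n(\|S\|/\tau_n-b_n)$.

The field $\bar S_t=S_{t/L}/\sigma$ on $Q$ has unit variance and covariance at least $1-(1+o(1))|t-s|^{2H}/(2\kappa^2)$. Fix $\theta>1$. There is a fixed $h>0$ such that, for large $n$, this covariance is at least that of $W^\theta$ on each cube $I\subset Q$ of side $h$. By Slepian's inequality and (f),

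$$\mathbb P(\|\bar S\|_I>w)\le(2+o(1))\,\theta^{d/(2H)}h^d\,\Psi(w),\qquad w\to\infty,\tag{6.1}$$

uniformly in $I$ and large $n$. We can cover $Q$ by $(1+o(1))nh^{-d}$ such cubes.

By (i), the event $\{T_n>x\}$ equals $\{\|\bar S\|_Q>u_n(x')\}$, where $x'=(1+o(1))x+o(1)$. So (c), (6.1) and (2.1) give $\liminf\mathbb P(T_n\le x)\ge\exp(-\theta^{d/(2H)}e^{-x})$. Letting $\theta\downarrow1$, we get

$$\liminf_{n\to\infty}\mathbb P(T_n\le x)\ge\exp(-e^{-x}).\tag{6.2}$$

For large $n$ we have $(\log\Psi)'\le-\frac34a_n$ on $[u_n(-1),\infty)$. Summing (6.1) over the cubes, with $\theta=2$, therefore gives $\mathbb P(T_n>x)\lesssim e^{-x/2}$ for all $x\ge0$.

Fix $M>0$ and put $T_n'=T_n\vee(-M)$. All moments of $T_n'$ are bounded in $n$. By (6.2) and the tail bound, $\limsup\mathbb ET_n'\le\mathbb E(T\vee(-M))$, where $T$ has the Gumbel law. Taylor's formula gives

$$\mathbb E\Big(\frac{\|S\|}{\tau_nb_n}\Big)^p\le\mathbb E\Big(1+\frac{T_n'}{a_nb_n}\Big)^p=1+\frac{p\,\mathbb ET_n'+o(1)}{a_nb_n}.$$

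Taking $p$th roots and letting $M\to\infty$, we obtain $(\mathbb E\|S\|^p)^{1/p}\le\tau_nu_n(\gamma+o(1))$.

Finally, the conditional expectation belongs to $\mathcal A_n$. Its error is Gaussian and independent of the observations, so by (a) the norm of this error is stochastically at most $\|X-\hat X^n\|$. $\square$

**7. Approximation numbers.** We now verify the criterion in every dimension, with $l_n$ defined by the uniform norm on $[0,1]^d$.

THEOREM 7.1. *For all $d\ge1$ and $H\in(0,1)$ there is a sharply optimal sequence, and*

$$l_n=\tau_n\Big(b_n+\frac{\gamma+o(1)}{a_n}\Big).$$

PROOF. Put $\varepsilon=\log^{-2}n$ and $\Lambda=(1-5\varepsilon)RL$. Splitting the spectral density at $|\lambda|=\Lambda$, write $X=B+S-S_0$. Here $B$ carries the frequencies $|\lambda|\le\Lambda$, and the independent stationary field $S$ carries the rest. The variance of $S$ is $\tau_n^2(1-5\varepsilon)^{-2H}$, so $S$ satisfies condition (i) of Theorem 6.1.

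Choose a smooth real function $\chi$, equal to one on $[0,1]^d$ and supported in $(-\varepsilon,1+\varepsilon)^d$, whose derivatives of order $j$ are $O(\varepsilon^{-j})$. Integration by parts shows that $\hat\chi(\lambda)=\int\chi(t)e^{i\lambda\cdot t}dt$ and its gradient are $O((\varepsilon|\lambda|)^{-d-2})$.

Expand $\chi B$ in a Fourier series on $[-\varepsilon,1+\varepsilon]^d$. The coefficient $B_\nu$ at the frequency $\nu\in2\pi(1+2\varepsilon)^{-1}\mathbb Z^d$ satisfies

$$\mathbb E|B_\nu|^2\le c_H\int_{|\lambda|\le\Lambda}|\hat\chi(\lambda-\nu)-\hat\chi(-\nu)|^2|\lambda|^{-d-2H}d\lambda.$$

If $|\nu|>(1+\varepsilon)\Lambda$, then $|\lambda-\nu|\ge\varepsilon|\nu|/2$ throughout the domain of integration. The difference under the integral is then $\lesssim(1\wedge|\lambda|)(\varepsilon^2|\nu|)^{-d-2}$. As $B_\nu$ is Gaussian, for every fixed $p$ we get

$$\sum_{|\nu|>(1+\varepsilon)\Lambda}(\mathbb E|B_\nu|^p)^{1/p}\lesssim\varepsilon^{-2d-4}L^{-2}=o(\tau_n/a_n).$$

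So the sum $V$ of these terms of the Fourier series satisfies (ii).

The number of remaining frequencies is

$$n\big((1-5\varepsilon)(1+\varepsilon)(1+2\varepsilon)\big)^d(1+O(1/L)),$$

which is at most $n-1$ for large $n$. Since $B_{-\nu}=\overline{B_\nu}$, their coefficients amount to at most $n-1$ real variables. Thus

$$\hat X^n_t=-S_0+\sum_{|\nu|\le(1+\varepsilon)\Lambda}B_\nu e^{i\nu\cdot t}$$

belongs to $\mathcal A_n$. Its error on $[0,1]^d$ is $S+V$, so it is sharply optimal.

Orthonormalize the observations and complete them to an orthonormal basis $(\eta_k)$ of the Gaussian space that they span together with $X$. Put $f_k(t)=\mathbb EX_t\eta_k$. The partial sums of $\sum\eta_kf_k$ are conditional expectations of $X$, so they converge to $X$ uniformly, almost surely, by the martingale convergence theorem. The last assertion of Theorem 6.1, with $p=2$, gives the upper bound for $l_n$. Theorem 5.3 gives the lower bound. $\square$

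**8. Optimality of the Paley–Wiener expansion.** From now on $d=1$. We use Corollary 8.2 of Dzhaparidze and van Zanten (2005). With the constants rewritten by the duplication formula, it states that (1.1) converges almost surely, uniformly on $[0,1]$, to an fBm when

$$\alpha_0^2=\frac{2H\,\Gamma(H+1/2)\Gamma(3-2H)}{\Gamma(3/2-H)},\qquad\alpha_k^2=\frac{16c_H}{(2\omega_k)^{2+2H}J_{-H}^2(\omega_k)}.$$

The large-argument asymptotics of Bessel functions [Watson (1944), Sections 7.21 and 15.53] give $\omega_k=\pi k+O(1)$, $\omega_{k+1}-\omega_k\to\pi$ and $J_{-H}^2(\omega_k)=2(\pi\omega_k)^{-1}(1+O(1/k))$. Hence

$$\alpha_k^2=4\pi c_H(2\pi k)^{-1-2H}(1+O(1/k)).$$

Since $\kappa^2=c_H\pi^{-2H}/H$, it follows that

$$\sigma_N^2:=\sum_{k>N}\alpha_k^2=\kappa^2(2N)^{-2H}(1+O(1/N)).\tag{8.1}$$

Let $X^N$ be the series (1.1) truncated after $k=N$, and put $\zeta=\sum_{k\ge1}\alpha_k\xi_k'$.

THEOREM 8.1. (i) *With $N=\lfloor n/2\rfloor-1$, the processes*

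$$\hat X^n_t=-\zeta+\alpha_0\xi_0t+\sum_{k=1}^N\alpha_k(\xi_k\sin2\omega_kt+\xi_k'\cos2\omega_kt)$$

*belong to $\mathcal A_n$ and are sharply optimal.*

(ii) *Let $n=2N+1$ be the number of terms of $X^N$. Then $\|X-X^N\|/\tau_n-a_n$ converges in law to the absolute value of a standard Gaussian variable, and*

$$\mathbb E\|X-X^N\|=\kappa n^{-H}\big(\sqrt{2\log n}+\sqrt{2/\pi}+o(1)\big)\sim l_n.$$

(iii) *With the same $n$, almost surely $\|X-X^N\|\sim\kappa n^{-H}\sqrt{2\log n}$.*

PROOF. Consider the stationary process

$$S^N_t=\sum_{k>N}\alpha_k(\xi_k\sin2\omega_kt+\xi_k'\cos2\omega_kt),$$

which has variance $\sigma_N^2$. We have $X-X^N=S^N-S_0^N$, and this is independent of $X^N$. Hence $\mathbb E(S^N_t-S^N_s)^2\le|t-s|^{2H}$ on $[0,1]$. The process $\hat X^n$ uses $2N+2\le n$ variables, and its error is $S^N$. So (i) follows from (8.1) and Theorem 6.1 with $V=0$.

For (ii), put $M^\pm=\max_{[0,1]}(\pm S^N)/\tau_n$. By (i), $M^\pm\le a_n+o_{\mathbb P}(1)$. The process $S^N_{t/n}/\tau_n$ on $[0,n]$ has variance $1+O(1/n)$ and covariance

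$$K(s,t)=\tau_n^{-2}\sum_{k>N}\alpha_k^2\cos\big(2\omega_k(t-s)/n\big).$$

The frequencies $\pm2\omega_k$ are uniformly separated, so the corresponding exponentials form a Bessel sequence in $L^2[0,1]$ [Young (1980), Chapter 4]. Therefore

$$\int_0^nK(s,t)^2ds\lesssim n\tau_n^{-4}\sum_{k>N}\alpha_k^4\lesssim1.$$

Lemma 5.1 with $A=Q$ now gives $M^\pm=a_n+o_{\mathbb P}(1)$. Consequently,

$$\frac{\|X-X^N\|}{\tau_n}=\max\Big(M^+-\frac{S_0^N}{\tau_n},\,M^-+\frac{S_0^N}{\tau_n}\Big)=a_n+\frac{|S_0^N|}{\tau_n}+o_{\mathbb P}(1).$$

This proves the convergence in law. By (d), the left-hand side has bounded variance, so the means converge as well.

For (iii), put $N_j=\lceil e^{\sqrt j}\rceil$ and fix $\varepsilon>0$. By (d) and (ii), for large $N$ the ratio $\|X-X^N\|/(\tau_na_n)$ differs from one by more than $\varepsilon$ with probability at most $2n^{-c\varepsilon^2}$. These bounds are summable along $(N_j)$, so (iii) holds along that sequence.

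Now let $n=2N_j+1$. As $N_{j+1}/N_j\to1$, the variance of $X^{N_{j+1}}-X^{N_j}$ is $o(\tau_n^2)$ uniformly on $[0,1]$. Its increments have variance at most $|t-s|^{2H}$. Use the Gaussian tail bound on a grid of mesh $n^{-2}$, and (2.2) between the grid points. Together with Lévy's maximal inequality this gives

$$\mathbb P\Big(\max_{N_j\le N\le N_{j+1}}\|X^N-X^{N_j}\|>\varepsilon\tau_na_n\Big)\le2\,\mathbb P\big(\|X^{N_{j+1}}-X^{N_j}\|>\varepsilon\tau_na_n\big)\lesssim\frac1n.$$

This is again summable in $j$, and the Borel–Cantelli lemma finishes the proof. $\square$

The coefficients in part (i) are not independent, because $\zeta$ involves all the $\xi_k'$. Orthogonalizing them produces a series that is admissible in the definition of $l_n$. Put

$$r_k(t)=\sigma_k^{-2}\sum_{j>k}\alpha_j^2\cos2\omega_jt.$$

COROLLARY 8.2. *There are variables $\eta_0,\eta_1,\dots$ such that all the $\xi_k$ and $\eta_k$ are independent and standard Gaussian and, almost surely, uniformly on $[0,1]$,*

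$$X_t=\sigma_0(r_0(t)-1)\eta_0+\alpha_0\xi_0t+\sum_{k\ge1}\alpha_k\Big(\xi_k\sin2\omega_kt+\eta_k\frac{\sigma_{k-1}}{\sigma_k}\big(\cos2\omega_kt-r_{k-1}(t)\big)\Big).$$

*The partial sums of this series, with the terms taken in the order written, are sharply optimal. In particular, they attain* (1.3).

PROOF. Apply the Gram–Schmidt procedure to $\zeta,\xi_0,\xi_1,\xi_1',\xi_2,\xi_2',\dots$. It leaves the $\xi_k$ unchanged and replaces the other variables by

$$\eta_0=\frac\zeta{\sigma_0},\qquad\eta_k=\frac{\sigma_{k-1}}{\sigma_k}\Big(\xi_k'-\frac{\alpha_k}{\sigma_{k-1}^2}S_0^{k-1}\Big).$$

We have $\mathbb EX_t\xi_k'=\alpha_k(\cos2\omega_kt-1)$ and $\mathbb EX_tS_0^k=\sigma_k^2(r_k(t)-1)$. So each function in the series is the covariance of $X_t$ with the variable that it multiplies. The $n$th partial sum is thus the conditional expectation of $X$ given the first $n$ variables, and the martingale convergence theorem gives uniform convergence. The process $\hat X^n$ of Theorem 8.1 is a function of these $n$ variables, so the last assertion of Theorem 6.1 applies. $\square$

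Not every rate-optimal expansion has the optimal constant. The series of Ndaoud (2023), for instance, has the form (1.1) with frequencies $\pi k$ and squared coefficients equivalent to $2\pi c_H(\pi k)^{-1-2H}$. After $n=2N+1$ terms, its stationary remainder has variance equivalent to $2^{2H}\tau_n^2$. Lemma 5.1, applied as in the proof of Theorem 8.1(ii), shows that its expected uniform error is at least $(2^H-o(1))\,l_n$. Similarly, comparing (1.3) with Ritter (1990) shows that, for the Brownian motion, allowing only point evaluations increases the minimal error asymptotically by the factor $\pi/2$.

By self-similarity, all results transfer to $[0,T]^d$ when $\tau_n$ is multiplied by $T^H$. We have not treated the fractional Brownian sheet, whose product structure is not covered by the arguments of Sections 3 and 4.
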